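\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\paren}[1]{\left(#1\right)}

\title{Latin Squares of Every Odd Order with Few Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $n$, we construct an order-$n$ Latin square with at most $((1+o(1))n/(\sqrt2e^2))^n$ transversals. Odd-order squares with exponentially fewer transversals than the maximum, $((1+o(1))n/e^2)^n$, were previously known only when $3\mid n$. Our count uses a new upper bound on the number of matchings saturating one side of a bipartite hypergraph with small codegrees. This bound strengthens a theorem of Dai, Divoux, and Kelly, makes no assumption on the maximum degree, and is asymptotically best possible for every ratio between the sizes of the two sides. We also deduce a best possible bound on the number of proper $q$-edge-colorings of a uniform hypergraph with small codegrees, for every $q$ that is at least the average degree.
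\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We regard an \textit{order-$n$ Latin square} as a set of $n^2$ triples (row, column, symbol), called \textit{entries}, in which each coordinate ranges over $n$ values and any two coordinates determine the third. A \textit{transversal} is a set of $n$ entries that together use every row, column, and symbol. For even $n$ the addition table of $\ZZ_n$ has no transversal, whereas a conjecture attributed to Ryser \cite{R67} predicts one in every Latin square of odd order. This conjecture is open, although Montgomery \cite{M23} has shown that for large $n$ one can always find $n-1$ entries with no row, column, or symbol repeated.

Write $T(n)$ and $t(n)$ for the largest and smallest number of transversals in an order-$n$ Latin square. An upper bound of Taranenko \cite{T15} and a construction of Glebov and Luria \cite{GL16} show that
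\[
T(n)=\paren{(1+o(1))\frac n{e^2}}^n.
\]
The same estimate holds for the number of transversals in almost every Latin square, by work of Kwan \cite{K20}, and in the table of any abelian group of odd order, by work of Eberhard, Manners, and Mrazovi\'c \cite{EMM19}. Wanless \cite{W11} raised the problem of bounding $t(n)$ for odd $n$, and Glebov and Luria asked whether $t(n)=(1-o(1))^nT(n)$ in that case.

The answer is known to be negative for multiples of $3$. Dai, Divoux, and Kelly \cite{DDK25} proved that $t(n)\le(n/e^{2.117})^n$ for large $n\equiv3\pmod6$, by analyzing squares of Egan and Wanless \cite{EW12}. For the same orders, Luria \cite{L26} recently improved the bound to $((1+o(1))2n/(3e^2))^n$. Both results use squares of order $3m$ with $m$ odd. To our knowledge, no exponential gap between $t(n)$ and $T(n)$ was known along any sequence of orders coprime to $6$. We prove that there is such a gap for all odd orders.

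\begin{thm}\label{thm:transversals}
For every odd $n\ge3$, there is an order-$n$ Latin square with at most
\[
e^{11\sqrt n}\paren{\frac n{\sqrt2\,e^2}}^n
\]
transversals. In particular, $t(n)\le(n/e^{2.346})^n$ for all sufficiently large $n$.
\end{thm}

The squares are explicit. Each contains two disjoint sets of about $n^2/4$ entries, and every transversal avoids one of these sets and takes about half of its entries from the other. The strategy of forcing a dichotomy by a single congruence is taken from Luria \cite{L26}, and the congruence is a relative of the $\Delta$-lemma (see \cite{W11}). The new ingredient is a construction in which the modulus is $(n+1)/2$, so that $n$ need not have any small divisor.

Theorem \ref{thm:transversals} improves the constant of \cite{DDK25} and removes the divisibility condition. When $3\mid n$, Luria's bound remains the stronger one, since $2/3<1/\sqrt2$. Together, the two results give
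\begin{equation}\label{eq:best}
t(n)\le\paren{(c_n+o(1))\frac n{e^2}}^n,\qquad
c_n=\begin{cases}2/3&\text{if }n\equiv3\pmod6,\\ 1/\sqrt2&\text{if }n\equiv\pm1\pmod6.\end{cases}
\end{equation}
We were unable to lower either constant, and we ask whether equality holds in \eqref{eq:best}. We prove no lower bound on $t(n)$. In particular, we do not settle the conjecture in \cite{DDK25} that $t(n)\ge(n/C)^n$ for some constant $C$ and all large odd $n$, which would imply Ryser's conjecture for large orders.

We count transversals as matchings in a weighted hypergraph. Following \cite{DDK25}, we call a hypergraph $\mc H$ \textit{bipartite with bipartition $(A,B)$} if $A$ and $B$ partition its vertices and each edge meets $A$ exactly once, and we call a matching \textit{$A$-perfect} if it covers $A$. In a \textit{weighted} hypergraph, each edge $e$ has a weight $w(e)\ge0$. The \textit{degree} of a vertex, or the \textit{codegree} of two distinct vertices, is the total weight of the edges containing it or them, and $\Delta_2(\mc H)$ denotes the largest codegree. We put $w(M)=\prod_{e\in M}w(e)$ and let $Z(\mc H)$ be the sum of $w(M)$ over all $A$-perfect matchings $M$. Unweighted hypergraphs have $w\equiv1$, so that $Z(\mc H)$ counts their $A$-perfect matchings. Throughout, $k$ is fixed, logarithms are natural, and a power with exponent $0$ is read as $1$.

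Suppose that $\mc H$ is unweighted and $(k+1)$-uniform with $|B|=\rho|A|$. Dai, Divoux, and Kelly \cite{DDK25}, extending a theorem of Luria \cite{L17} on regular hypergraphs, proved that
\begin{equation}\label{eq:ddk}
Z(\mc H)\le\exp\paren{|A|\int_0^1\log\paren{(\rho-k)D+q(o(1)+x^k)}\mathrm dx}
\end{equation}
whenever the degrees in $A$ average at most $q$, the degrees in $B$ are at most $D$, and $\Delta_2(\mc H)=o(q)$. Our second theorem gives the optimal form of this bound, in which $D$ plays no role.

\begin{thm}\label{thm:main}
Let $k\ge1$ and $q,C>0$. Let $\mc H$ be a weighted $(k+1)$-uniform bipartite hypergraph with bipartition $(A,B)$, and suppose that $\rho=|B|/|A|\ge k$. If the degrees in $A$ average at most $q$ and $\Delta_2(\mc H)\le C$, then
\begin{equation}\label{eq:main}
Z(\mc H)\le\paren{\frac\rho{\rho-k}}^{(\rho-k)|A|}\exp\paren{|A|\int_0^1\log\paren{qx^k+\binom{k+1}2C}\mathrm dx}.
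\end{equation}
In particular, if $C=o(q)$, then
\begin{equation}\label{eq:asymp}
Z(\mc H)\le\paren{(1+o(1))\frac q{e^k}\paren{\frac\rho{\rho-k}}^{\rho-k}}^{|A|}.
\end{equation}
For every $\rho\ge k$, the bound \eqref{eq:asymp} is asymptotically attained by unweighted hypergraphs whose degrees are constant on $A$ and on $B$.
\end{thm}

To compare the two bounds, let $q$ be the exact average degree in $A$ and put $\theta=k/\rho$. Then $D\ge\theta q$, so $(\rho-k)D\ge k(1-\theta)q$. Ignoring the $o(1)$ terms, the factor per vertex of $A$ in \eqref{eq:ddk} is therefore at least the first of the quantities
\[
q\exp\int_0^1\log\paren{x^k+k(1-\theta)}\mathrm dx,\qquad q\exp\int_0^1\log\paren{(1-\theta+\theta x)^k}\mathrm dx,
\]
while the factor in \eqref{eq:asymp} equals the second. The mean value theorem gives $(1-\theta+\theta x)^k\le x^k+k(1-\theta)(1-x)$, so the second is strictly smaller whenever $\rho>k$. For $k=2$ and $\rho=4$, for example, the two factors are about $1.30q$ and $0.54q$. A related problem, that of counting matchings of all sizes in a regular hypergraph, is treated with great precision by Lee \cite{Lee26}.

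Our last result is about \textit{proper $q$-edge-colorings}, that is, colorings of the edges with colors from $[q]=\{1,\dots,q\}$ in which each color class is a matching. Pippenger and Spencer \cite{PS89} proved that a uniform hypergraph with small codegrees and maximum degree $D$ has such a coloring with $q=(1+o(1))D$. For $D$-regular $k$-uniform hypergraphs on $n$ vertices and $q=(1+o(1))D$, it was shown in \cite{DDK25} that there are at most $((1+o(1))q/e^k)^{Dn/k}$ of these colorings, and that this is tight for $k=2$. Theorem \ref{thm:main} lets us drop regularity and treat any number of colors.

\begin{thm}\label{thm:colorings}
Let $k\ge2$, let $\mc G$ be a $k$-uniform hypergraph with $n$ vertices and average degree $D>0$, and let $q\ge D$. If $\Delta_2(\mc G)=o(q)$, then $\mc G$ has at most
\[
\paren{(1+o(1))\frac q{e^k}\paren{\frac q{q-D}}^{k(q-D)/D}}^{Dn/k}
\]
proper $q$-edge-colorings. For every $k\ge2$ and $\theta\in(0,1]$, this bound is attained by a sequence of hypergraphs with $D/q\to\theta$.
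\end{thm}

Section \ref{sec:entropy} collects the facts about entropy that we need, and Section \ref{sec:proofmain} proves Theorem \ref{thm:main}. Section \ref{sec:app} constructs the Latin squares and deduces Theorems \ref{thm:transversals} and \ref{thm:colorings}.

\section{The Entropy Method}\label{sec:entropy}

All random variables in this section take finitely many values. If $p(x)=\PP[X=x]$ and $p(x\mid y)=\PP[X=x\mid Y=y]$, then the \textit{entropy} of $X$ and its \textit{conditional entropy} given $Y$ are
\[
H(X)=-\EE\log p(X)\qquad\text{and}\qquad H(X\mid Y)=-\EE\log p(X\mid Y).
\]
We refer to \cite{CT06} for background and for the following identity.

\begin{lemma}[Chain Rule]\label{lem:chain}
Any random variables $X_1,\dots,X_N$ satisfy
\[
H(X_1,\dots,X_N)=\sum_{j=1}^NH(X_j\mid X_{j+1},\dots,X_N).
\]
\end{lemma}

Counting arguments often bound a conditional entropy by the logarithm of the number of values still available. We use the standard weighted version of this bound.

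\begin{lemma}[Gibbs Inequality]\label{lem:gibbs}
Let $W$ be a nonnegative function on a finite set $F$, and for each value $y$ of $Y$ let $F_y\subseteq F$. If $X\in F_Y$ and $W(X)>0$ with probability $1$, then
\[
H(X\mid Y)+\EE\log W(X)\le\log\EE\sum_{f\in F_Y}W(f).
\]
\end{lemma}

\begin{proof}
The left side equals $\EE\log\bigl(W(X)/p(X\mid Y)\bigr)$, which by Jensen's inequality is at most $\log\EE\bigl[W(X)/p(X\mid Y)\bigr]$. Given $Y=y$, the expectation of $W(X)/p(X\mid y)$ is the sum of $W(f)$ over those $f$ with $p(f\mid y)>0$, and all such $f$ lie in $F_y$.
\end{proof}

The idea of applying the chain rule in a random order goes back to Radhakrishnan \cite{R97}. It was developed for designs and hypergraph matchings in \cite{LL13,L17,DDK25}. Weighted entropy bounds for perfect matchings appear in \cite{CK09,KSW24}.

\section{Proof of the main theorem}\label{sec:proofmain}

In this section we prove Theorem \ref{thm:main}. The term $(\rho-k)D$ in \eqref{eq:ddk} pays for the edges through vertices that the matching leaves uncovered. We avoid this loss by making each uncovered vertex a part of its own and revealing these parts together with the edges of the matching, in one random order.

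Let $\mc H$ satisfy the hypotheses of the theorem. We may assume that $Z(\mc H)>0$. Put
\[
u=|B|-k|A|\qquad\text{and}\qquad N=|A|+u.
\]
Choose an $A$-perfect matching $X$ with $\PP[X=M]=w(M)/Z(\mc H)$, so that
\begin{equation}\label{eq:logZ}
\log Z(\mc H)=H(X)+\EE\log w(X).
\end{equation}
The \textit{parts} of $X$ are its $|A|$ edges and the $u$ singletons $\{b\}$ with $b$ not covered by $X$. They partition $A\cup B$. List them in a uniformly random order $P_1,\dots,P_N$, and let $U_j=P_1\cup\dots\cup P_j$. Note that $U_j$ is determined by $P_{j+1},\dots,P_N$.

For $j\in[N]$, let $r_j=\binom{j-1}k/\binom{N-1}k$ if $j>k$ and $r_j=0$ otherwise, and set
\[
c_j=qr_j+\binom{k+1}2C.
\]
Let $F$ consist of the edges of $\mc H$ and the singletons $\{b\}$ with $b\in B$. Define $W_j$ on $F$ by $W_j(e)=w(e)/c_j$ for edges and $W_j(\{b\})=u/|B|$ for singletons. These weights are chosen so that the weight available for $P_j$ is, on average, at most the number of parts that remain.

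\begin{lemma}\label{lem:available}
For every $j\in[N]$, we have $\EE\sum_{f\in F,\,f\subseteq U_j}W_j(f)\le j$.
\end{lemma}

\begin{proof}
Condition on $X$. Then $U_j$ is the union of a uniformly random set of $j$ of the $N$ parts. Each vertex lies in $U_j$ with probability $j/N$, so the singletons contribute $uj/N$ to the expectation.

An edge meeting $k+1$ different parts lies in $U_j$ with probability $(j/N)r_j$. The total weight of these edges is at most $q|A|$. Every other edge contains two vertices of a single edge of $X$, so the total weight of the other edges is at most $|A|\binom{k+1}2C$. Each of them lies in $U_j$ with probability at most $j/N$. The edges therefore contribute at most
\[
\frac jN\cdot\frac{q|A|r_j+|A|\binom{k+1}2C}{c_j}=\frac{|A|j}N.
\]
Since $|A|+u=N$, the two contributions add up to at most $j$.
\end{proof}

The next lemma replaces the resulting sum by an integral and estimates the integral.

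\begin{lemma}\label{lem:integral}
We have
\[
\frac1N\sum_{j=1}^N\log c_j\le\int_0^1\log\paren{qx^k+\binom{k+1}2C}\mathrm dx.
\]
Moreover, $\int_0^1\log(x^k+\varepsilon)\,\mathrm dx\to-k$ as $\varepsilon\to0^+$, and $\int_0^1\log(x^2+\varepsilon)\,\mathrm dx\le-2+\pi\sqrt\varepsilon$ for all $\varepsilon>0$.
\end{lemma}

\begin{proof}
Choose $x\in[0,1]$ uniformly, and given $x$, let $J-1$ be binomial with parameters $N-1$ and $x$. For each $j\in[N]$,
\[
\PP[J=j]=\binom{N-1}{j-1}\int_0^1x^{j-1}(1-x)^{N-j}\,\mathrm dx=\frac1N.
\]
Also $\EE[r_J\mid x]\le x^k$, with equality when $N>k$. The first claim follows by applying Jensen's inequality to $\EE[\log c_J\mid x]$ and integrating over $x$.

Next, $\int_0^1\log(x^k+\varepsilon)\,\mathrm dx=-k+\int_0^1\log(1+\varepsilon x^{-k})\,\mathrm dx$, and the last integral tends to $0$ by dominated convergence. For $k=2$, integration by parts bounds it by
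\[
\int_0^\infty\log\paren{1+\frac\varepsilon{x^2}}\mathrm dx=\int_0^\infty\frac{2\varepsilon}{x^2+\varepsilon}\,\mathrm dx=\pi\sqrt\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We always have $P_j\subseteq U_j$ and, with probability $1$, $W_j(P_j)>0$. By Lemmas \ref{lem:gibbs} and \ref{lem:available},
\[
H(P_j\mid P_{j+1},\dots,P_N)+\EE\log W_j(P_j)\le\log j.
\]
The sequence $(P_1,\dots,P_N)$ determines $X$ and is uniform on $N!$ values given $X$, so its entropy is $H(X)+\log N!$. Summing over $j$, using Lemma \ref{lem:chain}, and canceling $\log N!$, we obtain
\[
H(X)+\sum_{j=1}^N\EE\log W_j(P_j)\le0.
\]
Exactly $u$ of the parts are singletons, and each $P_j$ is an edge with probability $|A|/N$. Hence
\[
\sum_{j=1}^N\EE\log W_j(P_j)=\EE\log w(X)+u\log\frac u{|B|}-\frac{|A|}N\sum_{j=1}^N\log c_j,
\]
where the middle term is $0$ if $u=0$. Combined with \eqref{eq:logZ}, this gives
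\[
\log Z(\mc H)\le u\log\frac{|B|}u+\frac{|A|}N\sum_{j=1}^N\log c_j.
\]
Since $u=(\rho-k)|A|$ and $|B|/u=\rho/(\rho-k)$, both \eqref{eq:main} and \eqref{eq:asymp} follow from Lemma \ref{lem:integral}.

To see that \eqref{eq:asymp} is attained, let $\mc H$ consist of all sets $\{a\}\cup S$ with $a\in A$ and $S\in\binom Bk$, where $|B|\ge k|A|$ and $|A|\to\infty$. The degrees in $A$ equal $q=\binom{|B|}k$, the degrees in $B$ equal $kq/\rho$, and $\Delta_2(\mc H)\le kq/|B|=o(q)$. Using $\log(|B|!/u!)\ge\int_u^{|B|}\log y\,\mathrm dy$, we find that
\[
Z(\mc H)=\frac{|B|!}{u!\,(k!)^{|A|}}\ge\paren{\frac{|B|^k}{k!\,e^k}}^{|A|}\paren{\frac{|B|}u}^u\ge\paren{\frac q{e^k}\paren{\frac\rho{\rho-k}}^{\rho-k}}^{|A|}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Latin squares with few transversals}\label{subsec:transversal}

Let $n=2m+1$ with $m\ge1$. Rows, columns, and symbols are all indexed by the $n$-element set
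\[
I=\{i_\alpha:i\in[m],\ \alpha\in\{0,1\}\}\cup\{\infty\},
\]
which contains two copies of each number in $[m]$ and one further point.

\begin{define}\label{def:square}
Let $L_n\subseteq I^3$ consist of the following triples, where all congruences are modulo $2$.
\begin{enumerate}
\item[(a)] The triples $(i_\alpha,j_\beta,l_\gamma)$ with $i+j+l=m+1$ and $\alpha+\beta+\gamma\equiv0$.
\item[(b)] The triples $(i_\alpha,j_\beta,l_\gamma)$ for which $s=i+j+l$ belongs to $\{2m+1,2m+2\}$ and
\[
\alpha+\beta\equiv i+s,\qquad\beta+\gamma\equiv j+s,\qquad\gamma+\alpha\equiv l+s.
\]
\item[(c)] The triples $(i_\alpha,j_\beta,\infty)$ with $i+j=m+1$ and $\alpha+\beta\equiv i$, and their cyclic shifts.
\item[(d)] The triple $(\infty,\infty,\infty)$.
\end{enumerate}
Let $E_1$ and $E_2$ be the sets of triples of type {\rm(b)} with $s=2m+1$ and $s=2m+2$, respectively.
\end{define}

The three congruences in (b) add up to $0\equiv4s$, so any two of them imply the third. Figure \ref{fig:square} shows $L_7$.

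\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|cc|cc|cc|c}
 &1_0&1_1&2_0&2_1&3_0&3_1&\infty\\ \hline
1_0&2_0&2_1&1_0&1_1&\underline{3_0}&\infty&3_1\\
1_1&2_1&2_0&1_1&1_0&\infty&\underline{3_1}&3_0\\ \hline
2_0&1_0&1_1&\infty&\underline{3_0}&\boxed{3_1}&\underline{2_1}&2_0\\
2_1&1_1&1_0&\underline{3_1}&\infty&\underline{2_0}&\boxed{3_0}&2_1\\ \hline
3_0&\underline{3_0}&\infty&\underline{2_1}&\boxed{3_1}&\underline{1_0}&\boxed{2_0}&1_1\\
3_1&\infty&\underline{3_1}&\boxed{3_0}&\underline{2_0}&\boxed{2_1}&\underline{1_1}&1_0\\ \hline
\infty&3_1&3_0&2_0&2_1&1_1&1_0&\infty
\end{array}
\]
\caption{The square $L_7$, with $E_1$ underlined and $E_2$ boxed.}\label{fig:square}
\end{figure}

\begin{lemma}\label{lem:latin}
The set $L_n$ is a Latin square, and $|E_1|=m^2+m$ and $|E_2|=m^2-m$.
\end{lemma}

\begin{proof}
The set $L_n$ is invariant under cyclic shifts of the coordinates. It is therefore enough to show that each ordered pair from $I$ forms the first two coordinates of exactly one triple. The pair $(\infty,\infty)$ occurs only in (d). A pair containing $\infty$ once can occur only in (c), where the two conditions determine the remaining coordinate.

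Now consider a pair $(i_\alpha,j_\beta)$. If $i+j\le m$, then $i+j+l\le2m$ for all $l\in[m]$, so only (a) can apply, and it determines $l_\gamma$. If $i+j\ge m+1$, then (a) cannot apply. Let $s$ be the unique element of $\{2m+1,2m+2\}$ with $\alpha+\beta\equiv i+s\pmod2$, and put $l=s-i-j$, so that $1\le l\le m+1$. The pair satisfies the conditions in (c) exactly when $i+j=m+1$ and $s=2m+2$, that is, when $l=m+1$. It extends to a triple of type (b) exactly when $l\le m$, and then $\gamma$ is determined. Thus the pair has exactly one extension.

Each $(i,j,l)\in[m]^3$ with sum $s\in\{2m+1,2m+2\}$ gives two triples of type (b), one for each choice of $\alpha$. Subtracting each of $i,j,l$ from $m+1$ matches these $(i,j,l)$ with the triples of positive integers with sum $3m+3-s$. There are $\binom{m+1}2$ of them for $s=2m+1$ and $\binom m2$ for $s=2m+2$.
\end{proof}

A typical set of $n$ entries meets each of $E_1$ and $E_2$ in about $m/2$ entries. No transversal does.

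\begin{lemma}\label{lem:dichotomy}
Every transversal of $L_n$ is disjoint from one of $E_1$ and $E_2$ and contains at least $m-1$ entries of the other.
\end{lemma}

\begin{proof}
Give $i_\alpha$ height $i$ and give $\infty$ height $0$. The height of an entry is the sum of the heights of its coordinates. Entries of types (a) and (c) have height $m+1$, those in $E_1$ have height $2m+1$, those in $E_2$ have height $2m+2$, and $(\infty,\infty,\infty)$ has height $0$.

Let $S$ be a transversal, and let $s_i=|S\cap E_i|$. Put $\delta=1$ if $(\infty,\infty,\infty)\in S$, and $\delta=0$ otherwise. The heights in $I$ sum to $m(m+1)$, and $S$ uses each element of $I$ once in each coordinate. Computing the total height of $S$ in two ways gives
\[
3m(m+1)=(2m+1)(m+1)+ms_1+(m+1)(s_2-\delta),
\]
that is,
\[
ms_1+(m+1)(s_2-\delta)=(m+1)(m-1).
\]
Hence $m+1$ divides $s_1$. Since $s_1\le2m+1$, either $s_1=0$ or $s_1=m+1$. In the first case, $s_2=m-1+\delta$. In the second, $s_2=\delta-1$, which forces $s_2=0$.
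\end{proof}

To count the transversals, we move the weight of the avoided set onto the other one. This barely changes the total weight, but multiplies the weight of each relevant transversal by at least $2^{m-1}$.

\begin{proof}[Proof of Theorem \ref{thm:transversals}]
Let $A$ be the set of rows of $L_n$, and let $B$ be the disjoint union of its sets of columns and symbols. The entries form a $3$-uniform bipartite hypergraph with bipartition $(A,B)$, whose $A$-perfect matchings are the transversals. For $i\in\{1,2\}$, let $\mc H_i$ be this hypergraph with weight $2$ on $E_i$, weight $0$ on $E_{3-i}$, and weight $1$ on all other entries.

By Lemma \ref{lem:latin}, the total weight of $\mc H_i$ is $n^2\pm2m\le n(n+1)$. Two vertices lie in at most one common entry, so $\Delta_2(\mc H_i)\le2$. Apply \eqref{eq:main} with $\rho=k=2$, $q=n+1$, and $C=2$, and then Lemma \ref{lem:integral} with $\varepsilon=6/(n+1)$. This gives
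\[
Z(\mc H_i)\le\exp\paren{n\int_0^1\log\paren{(n+1)x^2+6}\mathrm dx}
\le\paren{\frac{n+1}{e^2}}^ne^{\pi\sqrt{6n}}\le e^{1+\pi\sqrt{6n}}\paren{\frac n{e^2}}^n.
\]
By Lemma \ref{lem:dichotomy}, each transversal has weight at least $2^{m-1}$ in $\mc H_1$ or in $\mc H_2$. Since $m=(n-1)/2$, the number of transversals is at most
\[
2^{1-m}\bigl(Z(\mc H_1)+Z(\mc H_2)\bigr)\le2^{5/2}e^{1+\pi\sqrt{6n}}\paren{\frac n{\sqrt2\,e^2}}^n\le e^{11\sqrt n}\paren{\frac n{\sqrt2\,e^2}}^n,
\]
where we used $2^{5/2}e<e^3$ and $\pi\sqrt6<8$. The last assertion of the theorem follows because $2+\frac12\log2>2.346$ and $t(n)=0$ for even $n$.
\end{proof}

\subsection{Edge colorings of hypergraphs}\label{subsec:coloring}

\begin{proof}[Proof of Theorem \ref{thm:colorings}]
We use the same encoding as \cite{DDK25}. Let $A=E(\mc G)$ and $B=V(\mc G)\times[q]$, and let $\mc H$ have an edge $\{e\}\cup(e\times\{c\})$ for each $e\in A$ and $c\in[q]$. The $A$-perfect matchings of $\mc H$ correspond bijectively to the proper $q$-edge-colorings of $\mc G$. Every vertex of $A$ has degree $q$, and $\Delta_2(\mc H)\le\Delta_2(\mc G)$. Since $|A|=Dn/k$ and $\rho=kq/D\ge k$, the upper bound is \eqref{eq:asymp}.

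For tightness, fix $k$, $\theta$, and $q$, let $n\to\infty$, and put $s=\lfloor\theta n/k\rfloor$. Choose matchings $M_1,\dots,M_q$ of size $s$ in the complete $k$-uniform hypergraph on $[n]$, independently and uniformly. A given pair of vertices lies in an edge of $M_i$ with probability at most $(k-1)/(n-1)$. The expected number of pairs covered in this way by at least two of the matchings is therefore $O(1)$, and the expected number covered by at least three is $O(1/n)$. Call $(M_1,\dots,M_q)$ \textit{good} if no pair is covered three times and at most $\log n$ pairs are covered twice. For large $n$, Markov's inequality shows that there are at least
\[
\frac12\paren{\frac{n!}{(n-ks)!\,(k!)^s\,s!}}^q
\]
good sequences.

The union $\mc G$ of a good sequence has $\Delta_2(\mc G)\le2$ and has between $qs-\log n$ and $qs$ edges. Thus there are at most $(1+\log n)(n^k/k!)^{qs}/(qs)!$ possibilities for $\mc G$. Giving each edge the least color $i$ for which it belongs to $M_i$ is a proper coloring. The sequence can be recovered from $\mc G$, this coloring, and a list of at most $\log n$ further pairs (edge, color), and there are $e^{o(n)}$ such lists. By the pigeonhole principle and Stirling's formula, some such $\mc G$ has at least
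\[
e^{-o(n)}\frac{(qs)!}{(s!)^q}\paren{\frac{n!}{(n-ks)!\,n^{ks}}}^q
=e^{-o(n)}\paren{\frac q{e^k}\paren{\frac1{1-\theta}}^{k(1-\theta)/\theta}}^{qs}
\]
proper $q$-edge-colorings. Its average degree $D$ is at most $q$ and tends to $\theta q$. Letting $q\to\infty$, with $n$ sufficiently large in terms of $q$, gives the required sequence of hypergraphs.
\end{proof}

\end{document}
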